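# Fisher zeros of the Sherrington–Kirkpatrick model and of the continuous random energy model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the complex-temperature zeros of the Sherrington–Kirkpatrick (SK) partition function accumulate at every real point of the spin-glass phase. We also establish a phase of the SK model in which the zeros have positive two-dimensional density. We compute its free energy and its density of zeros, show that it touches the critical point, and find its exact boundary outside a compact set. Finally, we compute the free energy and the zero distribution of the continuous random energy model (CREM) in the whole complex plane, proving a conjecture of Kabluchko and Klimovsky.

## 1. Introduction

Write $\beta=\sigma+i\tau$. The SK partition function is
$$Z_N(\beta)=\sum_{x\in\{\pm1\}^N}e^{\beta H_N(x)},\qquad H_N(x)=N^{-1/2}\sum_{i<j}g_{ij}x_ix_j,$$
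with independent standard Gaussians $g_{ij}$. The Lee–Yang program asks where its zeros, the *Fisher zeros*, lie.

### Previous results

The complex free energy is known for the random energy model (REM) [D, KK1], for its generalization with finitely many levels [KK2], and for branching models [DES, HK]. For a continuum of levels, Kabluchko and Klimovsky [KK2] conjectured a formula with seven phases; see also the replica computation [Tk]. Fels, Hartung and Klimovsky [FHK] treated the weakly correlated case on a Galton–Watson tree, where the phase diagram is that of the REM.

For the SK model, Bencs, Huang, Lee, Liu and Regts [BHLLR] proved that compact subsets of $\{|\beta|<1\}$ are zero-free with high probability. I know of no rigorous description of the zeros outside this disk. Physicists expect zeros to approach the whole low-temperature axis of a spin glass, and attribute this to temperature chaos [MMNOS, OT]. Takahashi and Obuchi [TO] computed the growth rate of $\mathbb E|Z_N(i\tau)|^2$ and left the quenched problem open.

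### New results

**Theorem 1.** For every real $\beta_0$ with $|\beta_0|\ge1$ and every $\varepsilon>0$, the number of zeros of $Z_N$ in $\{|\beta-\beta_0|<\varepsilon\}$ tends to infinity in probability.

Together with [BHLLR], this identifies the real accumulation points of the zeros as exactly $(-\infty,-1]\cup[1,\infty)$. The proof uses the recent temperature chaos theorem of Aronow and Lopatto [AL]. The other two theorems do not.

For $\theta=|\beta|^2>1$, let $r_\theta$ be the positive solution of $r=\tanh(\theta r)$. Put $\delta_\theta=\theta(1-r_\theta^2)\in(0,1)$ and
$$p(\beta)=\log2+\frac{\sigma^2-\tau^2}{4}+\frac12\log\cosh(\theta r_\theta)-\frac{\theta r_\theta^2}{4}.$$
Since $\mathbb E|Z_N(\beta)|^2$ is a multiple of a Curie–Weiss partition function, $p(\beta)=\lim\frac1{2N}\log\mathbb E|Z_N(\beta)|^2$.

**Theorem 2.** There are an absolute constant $R_0$ and a positive continuous function $c_0$ on $(1,\infty)$ with the following properties. Let $\Omega$ be the set of $\beta$ with $|\beta|>1$ that satisfy at least one of

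1. $|\beta|>R_0$ and $2|\sigma|<1+\delta_\theta$;
2. $|\tau|>8r_\theta|\beta|$;
3. $|\sigma|<c_0(|\beta|)$.

**(a)** For $\beta\in\Omega$, $\frac1N\log|Z_N(\beta)|\to p(\beta)$ in probability.

**(b)** The counting measure of the zeros, divided by $N$, converges vaguely on $\Omega$, in probability, to
$$\frac{r_\theta^2}{2\pi}\,\frac{1+\delta_\theta}{1-\delta_\theta}\,d\sigma\,d\tau .$$

**(c)** If $|\beta|>1$ and $2|\sigma|>1+\delta_\theta$, there is $c>0$ such that $\frac1N\log|Z_N(\beta)|\le p(\beta)-c$ with probability tending to one.

Thus $2|\sigma|=1+\delta_\theta$ is the exact boundary of this phase for $|\beta|>R_0$. Since $r_\theta^2\le3(\theta-1)$, condition 2 holds whenever $\tau^2>192\,\theta(\theta-1)$. So every neighbourhood of every point of the unit circle, including $\pm1$, contains order $N$ zeros.

To define the CREM, let $A$ be continuous and nondecreasing on $[0,1]$, with $A(0)=0$ and $A(1)=1$. In the binary tree of depth $N$, give each edge entering depth $k$ an independent centred Gaussian weight of variance $v_k=N(A(\frac kN)-A(\frac{k-1}N))$. Let $H(u)$ be the sum of the weights from the root to $u$, and let $\mathcal Z_N(\beta)=\sum_{|u|=N}e^{\beta H(u)}$.

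With $\sigma_a=\sqrt{2\log2/a}$, Derrida's REM free energy is
$$p_{\rm REM}(\beta,a)=\begin{cases}|\sigma|\sqrt{2a\log2},&2|\sigma|\ge\sigma_a,\ |\sigma|+|\tau|\ge\sigma_a,\\ \frac12\log2+a\sigma^2,&2|\sigma|\le\sigma_a,\ 2|\beta|^2\ge\sigma_a^2,\\ \log2+\frac a2(\sigma^2-\tau^2),&\text{otherwise.}\end{cases}$$

**Theorem 3.** Let $a(t)$ be the right derivative of the concave hull $\hat A$ of $A$. For every $\beta\in\mathbb C$,
$$\frac1N\log|\mathcal Z_N(\beta)|\longrightarrow p_A(\beta):=\int_0^1p_{\rm REM}(\beta,a(t))\,dt\quad\text{in probability.}$$
The counting measure of the zeros, divided by $N$, converges vaguely in probability to $\frac1{2\pi}\Delta p_A$.

For concave $A$ this is the conjecture of [KK2]. For the SK model I do not obtain the free energy outside $\Omega$, and Theorem 1 gives no rate.

**From free energy to zeros.** In both models $u_N=\frac1N\log|Z_N|$ is subharmonic and $u_N(0)=\log2$. Almost surely $u_N\le\log 2+C|\beta|$ for large $N$, so $(u_N)$ is precompact in $L^1_{\rm loc}$ [Hö, Theorem 4.1.9].

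If $u_N$ converges in probability at each point of an open set, then by Fubini it converges there in $L^1_{\rm loc}$, in probability. The normalized counting measures $\frac1{2\pi}\Delta u_N$ then converge too. This gives the statements about zeros in Theorems 2 and 3. In Theorem 2 we use $\Delta p=\partial_\theta(\theta r_\theta^2)=r_\theta^2(1+\delta_\theta)/(1-\delta_\theta)$.

Sections 2, 3–5 and 6 are independent, and each has its own notation.

## 2. Proof of Theorem 1

Let $\langle\cdot\rangle_\beta$ be the Gibbs average at real $\beta$. Let $R=x\cdot y/N$ be the overlap of two independent samples. We write $\langle\cdot\rangle_{\beta,\beta'}$ when they are drawn at $\beta$ and $\beta'$ with the same disorder. We use two known results.

* **Temperature chaos** [AL, Section 9]. For distinct $\beta,\beta'>0$, $\mathbb E\langle R^2\rangle_{\beta,\beta'}\to0$.
* **Parisi formula** [Ta, Pa, To]. The limit $P(\beta)$ of $\frac1N\log Z_N(\beta)$ exists and is $C^1$ for $\beta>0$, and $P'(\beta)<\beta/2$ for $\beta>1$. By convexity, $\langle H_N\rangle_\beta/N\to P'(\beta)$ in probability.

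**Lemma 4.** For $\beta$ in a compact subset of $(1,\infty)$ and small $c>0$,
$$\limsup_N\mathbb P(\langle R^2\rangle_\beta\le c)\le C/\log(1/c).$$

*Proof.* Let $Y=\langle R^2\rangle_\beta$, so that $|\partial Y/\partial g_{ij}|\le4\beta Y/\sqrt N$. Let $\varphi$ equal $1$ on $[0,c]$, equal $0$ on $[\sqrt c,1]$, and be linear in $\log Y$ in between. Gaussian integration by parts gives
$$\Big|\mathbb E\,\varphi(Y)\Big(\frac{\langle H_N\rangle_\beta}N-\frac\beta2(1-Y)\Big)\Big|\le2\beta\,\mathbb E|Y\varphi'(Y)|\le\frac{4\beta}{\log(1/c)}.$$
The left side is at least $(\frac\beta2(1-\sqrt c)-P'(\beta))\,\mathbb E\varphi(Y)-o(1)$. ∎

For a compact subset $K$ of an open disk, let $\omega_K(z)$ be the probability that planar Brownian motion from $z$ leaves the disk before hitting $K$. It is harmonic off $K$ and tends to $1$ at the boundary circle. In the unit disk,
$$K\subset[-\tfrac12,\tfrac12],\ |K|\ge\kappa\quad\Longrightarrow\quad\omega_K\le1-c(\kappa)\ \text{ on }\{|z|\le\tfrac12\}.\tag{1}$$
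Indeed, the Green potential of Lebesgue measure on $K$ is at most an absolute constant $C$, hence at most $C(1-\omega_K)$. It is at least $c\kappa$ on $\{|z|\le\frac12\}$.

The next lemma is a form of the cross theorem for separately holomorphic functions [Si].

**Lemma 5.** Let $F$ be holomorphic on a product of disks $D_1\times D_2$, and let $B\subset D_1$ and $E\subset D_2$ be compact. Suppose $F$ has no zero on $(B\times D_2)\cup(D_1\times E)$. Then every zero $(\beta,t)$ satisfies $\omega_B(\beta)+\omega_E(t)\ge1$.

*Proof.* We may take unit disks. If the claim fails, then for small $\eta>0$ the function $\omega_B(\beta)+\omega_E(t)-\eta(|\beta|^2+|t|^2)$ attains its minimum over the zero set. Through the minimizer passes a nonconstant holomorphic curve contained in the zero set. Along this curve the function is superharmonic and not harmonic, contradicting the minimum principle. ∎

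*Proof of Theorem 1.* By symmetry, and by taking many disjoint disks, it suffices to show the following: if $\beta_0-\varepsilon>1$, the probability that $Z_N$ has no zero within $2\varepsilon$ of $\beta_0$ tends to $0$. Suppose it is at least $\kappa>0$ along a subsequence $N=n+1$.

We rotate the couplings of one spin. Let $g,g'\in\mathbb R^n$ be standard Gaussian vectors, independent of each other and of $H_n$. Set $h(x)=g\cdot x/\sqrt n$, $h'(x)=g'\cdot x/\sqrt n$ and
$$F(\beta,t)=\sum_{x\in\{\pm1\}^n}e^{\beta H_n(x)}\cosh\big(\beta(h(x)\sin t+h'(x)\cos t)\big).$$
For each real $t$, $2F(\cdot,t)$ has the law of $Z_N(\sqrt{N/n}\;\cdot)$. For real $\beta$ put $\Phi_\beta(t)=F(\beta,t)/Z_n(\beta)$. Gibbs averages now refer to $H_n$.

Let $D_1=\{|\beta-\beta_0|<\varepsilon\}$. Let $I\supset I'$ be the closed real intervals centred at $\beta_0$ of radii $\varepsilon/2$ and $\varepsilon/4$.

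*Step 1: a thick set of temperatures.* Let $b=2(\beta_0+\varepsilon)$ and $X_\beta=\langle e^{b(|h|+|h'|)}\rangle_\beta$. Given $H_n$, the mean of $X_\beta$ is a constant $C_0$, and $|\mathrm{Cov}(X_\beta,X_{\beta'})|\le C\langle|R|\rangle_{\beta,\beta'}$. By chaos, $\int_JX_\beta\,d\beta\to C_0|J|$ in probability for every interval $J\subset I$.

Hence $B=\{\beta\in I:X_\beta\le4C_0\}$ covers at least half of any fixed $J$, with probability tending to one. Applying (1) at successive dyadic scales, with the strong Markov property, gives $\sup_{I'}\omega_B\to0$ in probability.

For $\beta\in B$ we have $\Phi_\beta(0)\ge1$ and $|\Phi_\beta|\le4C_0$ on the unit disk. By the Schwarz lemma, $\Phi_\beta$ has no zero in $D_2=\{|t|<y\}$, where $y=1/(8C_0)$.

*Step 2: applying Lemma 5.* Let $E$ be the set of $t\in[-y/2,y/2]$ for which $F(\cdot,t)$ has no zero in $D_1$. It is compact by Hurwitz's theorem. Since $\mathbb E|E|\ge\kappa y$, we have $|E|\ge\kappa y/2$ with probability at least $\kappa/2$. By (1) and Lemma 5, with probability at least $\kappa/2-o(1)$,
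$$\Phi_\beta(t)\ne0\quad\text{for all }\beta\in I',\ |t|\le y/2.\tag{2}$$

*Step 3: a criterion for a zero.* Suppose $\beta\in I'$ and $\langle R^2\rangle_\beta\ge c$. The matrix $\langle xx^T\rangle_\beta/n$ has trace $1$ and squared Hilbert–Schmidt norm at least $c$. So it has a unit eigenvector $e_\beta$ with eigenvalue at least $c$.

Put $\xi(x)=e_\beta\cdot x/\sqrt n$ and $a_\beta=g\cdot e_\beta$. Then $|\xi|\le1$ and $\langle|\xi|\rangle_\beta\ge c$. Define $X_\beta^\perp$ like $X_\beta$, with $h-a_\beta\xi$ in place of $h$. Given $H_n$, it is independent of $a_\beta$ and has mean at most $C_0$.

We claim that for every $K$ there is $a_0$, independent of $n$ and $\beta$, such that $X_\beta^\perp\le K$ and $a_\beta\ge a_0$ force a zero of $\Phi_\beta$ in $\{|t|\le y/2\}$. If there is no such zero, $f=a_\beta^{-1}\log\Phi_\beta$ is holomorphic there and satisfies
$$\operatorname{Re}f\le b+\frac{\log K}{a_\beta},\qquad0\le f(0)\le\frac{\log K}{a_\beta},\qquad f(t)\ge c|\sin t|-\frac{\log2K}{a_\beta}\quad(t\text{ real}).$$
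The last bound is Jensen's inequality. If this were possible with $a_\beta\to\infty$, a locally uniform limit would be holomorphic, with $f(0)=0$ and $f(t)\ge c|\sin t|$ for small real $t$. No such function exists.

*Step 4: the criterion is met.* Fix $k$ distinct temperatures in $I'$. By Lemma 4, the number $k'$ of them with $\langle R^2\rangle_\beta\ge c$ is at least $k/2$, except with probability $C/\log(1/c)+o(1)$. For two such temperatures,
$$c^2(e_\beta\cdot e_{\beta'})^2\le\langle R^2\rangle_{\beta,\beta'}\to0.$$
So, given $H_n$, their $a_\beta$ are asymptotically independent standard Gaussians.

Let $q=\mathbb P(a_\beta\ge a_0)>0$. By Chebyshev's inequality, at least $k'q/2$ of them have $a_\beta\ge a_0$, except with probability $8/(kq)+o(1)$. By Markov's inequality, fewer than $k'q/2$ have both $a_\beta\ge a_0$ and $X_\beta^\perp>K$, except with probability $2C_0/K$.

Choose $c$ small, then $K$ large, then $k$ large. Then (2) fails with probability at least $1-\kappa/4$, contradicting Step 2. ∎

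## 3. A cavity method at complex temperature

Fix $\beta$ with $\theta=|\beta|^2>1$, and put $s=(\log N)^{-3}$. Define $r>0$, $\lambda$ and $\delta$ by
$$r=\tanh\lambda,\qquad\lambda=\theta r+s,\qquad\delta=\theta(1-r^2).$$
Then $r\to r_\theta$ and $\delta\to\delta_\theta$. We regularize $|Z_N|^2$ by setting
$$\widetilde W=\sum_{x,y}e^{\beta H_N(x)+\bar\beta H_N(y)+s\,x\cdot y},\qquad W=\widetilde W/\mathbb E\widetilde W.$$
The expansion (3) below shows that $\widetilde W>0$ and $\widetilde W\ge|Z_N|^2$. Sections 3 and 4 prove the following bound.

**Proposition 6.** If $\beta\in\Omega$, then $\mathbb E[W\log W]\le sN$ for large $N$.

We tilt the disorder by $W$ and add a small Gaussian field, as in the analysis of planted models (see [LM]). The Gibbs weights are complex, and Hermitian positivity will replace ordinary positivity.

Call a sequence *negligible* if it is $O(s^k)$ for every $k$. A random variable is negligible if it is bounded by a negligible sequence outside an event of negligible probability. The symbols $\approx$, $\lesssim$, $\gtrsim$ denote relations that hold up to a negligible **additive** error.

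### 3.1 The one-spin map

Put $p_\pm=(1\pm r)/2$, $z=4\lambda$ and
$$B=2\begin{pmatrix}\sigma&\tau\\\tau&-\sigma\end{pmatrix},\qquad D=\begin{pmatrix}p_+&0\\0&-p_-\end{pmatrix}.$$
Let $\mathcal K$ be the set of real positive semidefinite $2\times2$ matrices $J$ with $\theta\operatorname{tr}J\le\lambda-s/2$. For $J\in\mathcal K$, let $(U,V)$ be centred Gaussian with covariance
$$\Sigma=BJB=\begin{pmatrix}u&w\\w&v\end{pmatrix}.$$
Then $u+v=4\theta\operatorname{tr}J$, so $t:=z-u-v\ge2s$. Define
$$\mathcal W=\alpha_+\cosh U+\alpha_-\cos V,\qquad\alpha_+=p_+e^{-u/2},\quad\alpha_-=p_-e^{v/2}.$$
We have $\alpha_-/\alpha_+=e^{-t/2}$. Hence $\mathcal W\ge cs\cosh U$. Also $\mathbb E\mathcal W=1$. With the gradient taken in $(U,V)$, set
$$\mathcal T(J)=\mathbb E\big[\nabla\mathcal W\,\nabla\mathcal W^T/\mathcal W\big].$$
By Gaussian interpolation, $\mathcal T$ is Lipschitz on $\mathcal K$ with constant $O(s^{-C})$.

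### 3.2 The complex Gibbs average

Consider a system of $n\in\{N-1,N\}$ spins, keeping the normalization $N^{-1/2}$ in $H$ and putting $R=x\cdot y/N$. Let $h_i(\cdot)$ be independent complex Brownian motions with $\mathbb E|h_i(b)|^2=b$. Let $b$ be independent and uniform on $[0,N^{-1/2}]$, and put $s'=s-b$. Define
$$\psi(x)=e^{\beta H(x)+h(b)\cdot x},\qquad\Gamma(x,y)=\psi(x)\overline{\psi(y)}e^{s'x\cdot y},\qquad\langle f\rangle=\frac{\sum f\Gamma}{\sum\Gamma}.$$
Let $Q_n$ be the probability measure with density $\sum\Gamma/\mathbb E\sum\Gamma$. Writing $x_S=\prod_{i\in S}x_i$, we have
$$e^{s'x\cdot y}=\sum_Sc_{|S|}x_Sy_S,\qquad c_k=\cosh^{n-k}s'\,\sinh^ks'.\tag{3}$$
So $(F,G)\mapsto\langle F(x)\overline{G(y)}R^j\rangle$ is a positive semidefinite Hermitian form for every $j\ge0$.

Put $L=\sqrt{3/s}$ and $K=\lceil(\log\log N)^2\rceil$. Then $e^{-K}$ is negligible, while $L^K=N^{o(1)}$.

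**Lemma 7.** Let $\mu$ be the probability measure on pairs $(x,y)$ proportional to $e^{N(\theta R^2/2+sR)}$. Then $\mathbb E_{Q_n}\langle\cdot\rangle=\mu(\cdot)$. Uniformly over monomials $f$ in $x,y$ of degree $k\le3K+1$:

(a) $|\langle f\rangle|\le L^k$;

(b) $\frac1N\sum_j\mathbb E_{Q_n}|\langle fx_j\rangle-\langle f\rangle\langle x_j\rangle|^2\le N^{-1/2+o(1)}$, and likewise for $y_j$;

(c) $\mathbb E_{Q_n}|\langle f(R-r)\rangle|^2\le N^{-1+o(1)}$.

*Proof.* The first claim follows by computing $\mathbb E\Gamma$. Let $\hat\psi(S)=\sum_x\psi(x)x_S$. For $f=x_Ay_{A'}$,
$$\sum f\Gamma=\sum_Sc_{|S|}\hat\psi(S\triangle A)\overline{\hat\psi(S\triangle A')}.\tag{4}$$
Since $1\le c_k/c_{k+1}\le L^2$, Cauchy–Schwarz gives (a).

As a process in $b$, $\Gamma$ is a martingale. So $\langle f\rangle$ is a bounded martingale under the tilted measure. Its quadratic variation has derivative
$$\sum_j\big(|\langle fx_j\rangle-\langle f\rangle\langle x_j\rangle|^2+|\langle fy_j\rangle-\langle f\rangle\langle y_j\rangle|^2\big).$$
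The expected integral of this over $[0,N^{-1/2}]$ is at most $L^{2k}$, which gives (b).

For (c), differentiate (3) in $s'$. Inserting $R$ in (4) multiplies the term $S$ by $\nu_{|S|}=N^{-1}\partial_{s'}\log c_{|S|}$. Inserting $R^2$ multiplies it by $\nu_{|S|}^2+O(L^4/N)$.

Let $\pi$ be the probability measure proportional to $c_{|S|}|\hat\psi(S)|^2$. Then
$$\mathbb E_{Q_n}\pi\big((\nu-r)^2\big)=\mu\big((R-r)^2\big)+O(L^4/N)\le N^{-1+o(1)}.$$
The last step is Stirling's formula: the maximum at $r$ is nondegenerate, and the one near $-r$ is suppressed by $e^{-csN}$. Finally $|\nu_{k+1}-\nu_k|\le L^2/N$, so Cauchy–Schwarz gives
$$|\langle f(R-r)\rangle|^2\le L^{2k}\,\pi\big((|\nu-r|+kL^2/N)^2\big).\qquad∎$$

Put $m_i=(\operatorname{Re}\langle x_i\rangle,-\operatorname{Im}\langle x_i\rangle)^T$ and $J_n=\frac1N\sum_im_im_i^T$. Positivity gives $|\langle x_i\rangle|^2\le\langle x_iy_i\rangle$, so $\operatorname{tr}J_n\le\langle R\rangle\approx r$. Thus $J_n\in\mathcal K$ outside an event of negligible $Q_n$-probability.

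### 3.3 The fixed-point equation

**Lemma 8.** Under $Q_N$, $J_N\approx\mathcal T(J_N)$.

*Proof.* Add a spin, labelled $0$, to the system of size $n=N-1$. Let $g\in\mathbb R^n$ be its couplings. Let $Q'$ be $Q_n$ extended by untilted $g$ and $h_0$. Brackets refer to the smaller system, and we work on the event $J_n\in\mathcal K$.

For fixed $x_0,y_0$, the new spin multiplies $\Gamma$ by
$$e^{g\cdot\zeta}\,e^{h_0x_0+\bar h_0y_0+s'x_0y_0},\qquad\zeta=(\beta x_0x+\bar\beta y_0y)/\sqrt N .$$
All dot products are bilinear. We claim that under $Q'$, for $f\in\{1,x_1\}$,
$$\langle fe^{g\cdot\zeta}\rangle\approx\langle f\rangle\exp\Big(\operatorname{Re}\beta^2+\theta rx_0y_0+g\cdot\langle\zeta\rangle-\tfrac12\langle\zeta\rangle\cdot\langle\zeta\rangle\Big).\tag{5}$$

Indeed, $\frac12\zeta\cdot\zeta=\frac nN\operatorname{Re}\beta^2+\theta x_0y_0R$. Expand $e^{g\cdot\zeta-\zeta\cdot\zeta/2}$ in Hermite polynomials and $e^{\theta x_0y_0R}$ in powers of $R$. Up to a negligible term, the error in (5) has $L^2(g)$ norm at most
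$$C\sum_{j,k\ge0}\frac{\theta^j}{j!\sqrt{k!}}\,\big\|\langle fR^j\zeta^{\otimes k}\rangle-r^j\langle f\rangle\langle\zeta\rangle^{\otimes k}\big\|,$$
where tensor norms are Hilbert–Schmidt.

For $j,k\le K$, remove the factors $R$ one at a time by Lemma 7(c), then the factors $\zeta$ by Lemma 7(b). These terms have total expectation at most $N^{-1/4+o(1)}$.

For all $j,k$, Cauchy–Schwarz for the Hermitian forms gives
$$\|\langle fR^j\zeta^{\otimes k}\rangle\|\le|\beta|^k\sum_{l=0}^k\binom kl\langle f(x)f(y)R^{j+l}\rangle^{1/2}\langle R^{j+k-l}\rangle^{1/2}.$$
Each bracket on the right is nonnegative with mean at most $1$. So the expectation is at most $(2|\beta|)^k$. Also $\|\langle\zeta\rangle\|^2\le4\theta\operatorname{tr}J_n\le z$. The terms with $\max(j,k)>K$ therefore contribute $O(Le^{-K})$. This proves (5).

Define $U+iV=2\beta\,g\cdot\langle x\rangle/\sqrt N$. Given the smaller system, $(U,V)$ is Gaussian with covariance $BJ_nB$. The last two terms of the exponent in (5) equal $\pm U-u/2$ when $x_0=y_0=\pm1$. They equal $\pm iV+v/2$ when $x_0=-y_0=\pm1$.

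Sum (5) over $x_0,y_0$. The variables $h_0$ and $b$ are negligible, and $e^{|U|}\le\log N$ outside an event of negligible probability. The ratio of the normalizations of $Q_N$ and $Q_n$ is
$$4e^{(n/N)\operatorname{Re}\beta^2}\mu(\cosh(\theta R+s))\approx4e^{\operatorname{Re}\beta^2}\cosh\lambda.$$
Using $\mathcal W\ge cs$, and marking the larger system by a superscript $N$, we obtain under $Q'$
$$\frac{dQ_N}{dQ'}\approx\mathcal W,\qquad m_0^N\approx\nabla\log\mathcal W,\qquad m_1^N\approx m_1.\tag{6}$$

The variable $\mathcal W\mathbf 1_{\{J_n\in\mathcal K\}}$ has bounded second moment and mean $\approx1$. So, as in Scheffé's lemma, the first relation also holds in $L^1(Q')$. Since $|m_i|,|m_i^N|\le L$, the third relation and symmetry give $J_N\approx J_n$.

Let $\Phi(J)=J-\mathcal T(\Pi J)$, where $\Pi$ is the nearest-point projection onto $\mathcal K$. By exchangeability of the spins and (6),
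$$\begin{aligned}\mathbb E_{Q_N}\operatorname{tr}(\Phi(J_N)J_N)&=\mathbb E_{Q_N}(m_0^N)^T\Phi(J_N)m_0^N\\&\approx\mathbb E_{Q_n}\operatorname{tr}\big(\Phi(J_n)\mathcal T(\Pi J_n)\big)\approx\mathbb E_{Q_N}\operatorname{tr}\big(\Phi(J_N)\mathcal T(\Pi J_N)\big).\end{aligned}$$
Hence $\mathbb E_{Q_N}\|\Phi(J_N)\|^2\approx0$. ∎

## 4. The fixed point is trivial

**Lemma 9.** Let $\beta\in\Omega$. If a deterministic sequence $J\in\mathcal K$ satisfies $J\approx\mathcal T(J)$, then $\rho:=\operatorname{tr}J$ is negligible.

*Proof.* Write $\mathcal T=\mathcal T(J)$ and $E_1=\mathbb E[1/\mathcal W]\ge1$. We have the identity
$$|\nabla\mathcal W|^2=\mathcal W\,(\alpha_+\cosh U-\alpha_-\cos V)-(\alpha_+^2-\alpha_-^2).$$
Cauchy–Schwarz gives $\mathbb E[\alpha_-^2\cos^2V/\mathcal W]\ge(\mathbb E\,\alpha_-\cos V)^2=p_-^2$. Therefore
$$\operatorname{tr}\mathcal T=r-(\alpha_+^2-\alpha_-^2)E_1,\qquad\mathcal T_{22}\le\alpha_-^2E_1-p_-^2.\tag{7}$$

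Put $\Theta=\lambda/r\ge\theta$ and
$$\ell(t)=\log\frac t{1-e^{-t}},\qquad j(t)=\frac t{e^t-1}.$$
Then $4\Theta p_+^2=e^{\ell(z)}$ and $4\Theta p_-^2=j(z)$. Since $t=4(\lambda-\theta\rho)\ge4\Theta(r-\rho)$, the first part of (7) gives $4\Theta(\alpha_+^2-\alpha_-^2)E_1\lesssim t$.

Divide by $1-e^{-t}\ge s$, using $\alpha_-^2=e^{-t}\alpha_+^2$. This gives $4\Theta\alpha_+^2E_1\lesssim e^{\ell(t)}$ and $4\Theta\alpha_-^2E_1\lesssim j(t)$. Hence
$$u\gtrsim\ell(z)-\ell(t),\qquad4\theta J_{22}\lesssim j(t)-j(z).\tag{8}$$
Recall that $z-t=u+v=4\theta\rho$ and $u=4(\sigma,\tau)J(\sigma,\tau)^T$. We treat the three conditions of Theorem 2 in reverse order.

**Condition 3.** We have
$$u-4\theta J_{22}=4\sigma\big(\sigma(J_{11}-J_{22})+2\tau J_{12}\big)\le4|\sigma||\beta|\rho.$$
With $\omega=\ell+j$, (8) gives
$$\omega(z)-\omega(t)\lesssim\frac{|\sigma|}{|\beta|}(z-t).$$
But $\omega'(t)=\frac1t-\frac{t}{4\sinh^2(t/2)}>0$ for $t>0$. So the function
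$$c_0(|\beta|)=|\beta|\inf_{0\le t<4\theta r_\theta}\frac{\omega(4\theta r_\theta)-\omega(t)}{4\theta r_\theta-t}$$
is positive and continuous, and $|\sigma|<c_0(|\beta|)$ forces $z-t\approx0$.

**Condition 2.** For large $N$ we have $8r<|\tau|/|\beta|\le1$, so $\lambda=\operatorname{artanh}r\le1.006\,r$. In particular $\det(I+\Sigma D)>0$. Write this determinant as $1+y$.

For $X=(U,V)^T$, Gaussian integration by parts gives $\mathbb E[X\nabla\mathcal W^T]=\Sigma D$ and $\mathbb E[\mathcal WXX^T]=\Sigma+\Sigma D\Sigma$. Under the weight $\mathcal W$, the vector $\nabla\log\mathcal W-D(I+\Sigma D)^{-1}X$ has a positive semidefinite second-moment matrix. Expanding it gives the Cramér–Rao bound
$$\mathcal T\succeq D(I+\Sigma D)^{-1}\Sigma D=\frac{yD+p_+p_-\operatorname{adj}\Sigma}{1+y}.$$

Choose a unit vector $e$ with $e^TBe=0$ and $e_1^2-e_2^2=|\tau|/|\beta|$. Then $e^T(\operatorname{adj}\Sigma)e=4\theta\,e^TJe$. Since $4\theta p_+p_-=\delta$,
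$$(y+1-\delta)\,e^TJe\gtrsim\frac y2\Big(r+\frac{|\tau|}{|\beta|}\Big).\tag{9}$$

Put $a=\theta\rho\le\lambda$. Since $\ell'(t)\ge\frac12-\frac t{12}$, (8) gives $u\gtrsim2a-\frac43\lambda a+\frac23a^2$. Hence
$$y=p_+u-p_-v-p_+p_-\det\Sigma\ \ge\ u-2a+2ra-a^2\ \gtrsim\ a\big(2r-\tfrac53\lambda\big)\ \ge\ 0.32\,ra.$$
Also $1-\delta\le r^2$ and $0\le e^TJe\le a$. So (9) yields $y(4.5r-a)\lesssim r^2a$. This gives $1.1\,r^2a\lesssim r^2a$, so $a\approx0$.

**Condition 1.** Here constants are absolute, and $o(1)$ denotes a quantity that is small when $R_0$ and $N$ are large. We have $|\sigma|\le1$, $z=(4+o(1))\theta$ and
$$\sqrt u\le2|\sigma|\sqrt\rho+\sqrt{4\theta J_{22}}.\tag{10}$$
By (8) and $j\le1$, it follows that $u\le C$. Since $\ell(z)-\ell(t)\ge\log\frac z{1+t}$, (8) then forces $t\ge cz$. Using $\ell'(t)=(1-j(t))/t$ in (8), we obtain
$$u\gtrsim(1-o(1))\rho,\qquad4\theta J_{22}\lesssim o(1)\rho.\tag{11}$$
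If $|\sigma|\le\frac14$, then (10) and (11) give $\rho\approx0$.

Suppose $|\sigma|\ge\frac14$, and write $\mathcal T=D\Sigma D+\mathcal E$. With $k=e^{-t/2}$,
$$\mathcal T_{12}=-\alpha_-\mathbb E\frac{\sinh U\sin V}{\cosh U+k\cos V},\qquad\mathcal T_{22}=\alpha_-k\,\mathbb E\frac{\sin^2V}{\cosh U+k\cos V}.$$
Along the whole segment from $0$ to $\Sigma$ we have $\alpha_-\le k\le e^{-cz}$. For $k\le\frac12$, both integrands have bounded derivatives of each order in $(U,V,k)$. The linear terms of $\mathcal T_{12}$ and $\mathcal T_{22}$ at $\Sigma=0$ are $-p_+p_-w$ and $p_-^2v$, which are the entries of $D\Sigma D$. Taylor's formula and Gaussian interpolation therefore give
$$|\mathcal E_{12}|+|\mathcal E_{22}|\le Ce^{-cz}(u+v)^2\le e^{-c'z}\rho^2.$$
By (7), $E_1\ge1$ and (11),
$$\operatorname{tr}\mathcal E\le-p_+^2(e^{-u}-1+u)+p_-^2(e^v-1-v)\le-cu^2+\alpha_-^2v^2\lesssim-c'\rho^2.$$

The matrix $M=BD$ has trace $2\sigma$ and determinant $\delta=o(1)$, so its eigenvalues are real. Let $\mu_1$ be the one of larger modulus. Since $2|\sigma|<1+\delta$, we have $\frac14\le|\mu_1|<1$. The eigenvector $e=(\mu_1-2\sigma p_-,\,2\tau p_+)^T$ satisfies $|e_1|\ge c$ and $|e_2|\le C\sqrt z$. As $D\Sigma D=M^TJM$,
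$$0\le(1-\mu_1^2)\,e^TJe\approx e^T\mathcal Ee\lesssim-c\rho^2.$$
Thus $\rho\approx0$. ∎

*Proof of Proposition 6.* Lemmas 8 and 9 show that $\operatorname{tr}J_N$ is negligible under $Q_N$. It is also bounded by $L^2$.

The variable $W$ is the conditional expectation, given $(g_{ij})$, of the density of $Q_N$. Apply the Gaussian logarithmic Sobolev inequality, convexity of Fisher information, and Lemma 7(b):
$$\frac{\mathbb E[W\log W]}N\le\frac1{2N^2}\sum_{i<j}\mathbb E_{Q_N}\big(2\operatorname{Re}(\beta\langle x_ix_j\rangle)\big)^2\lesssim\theta\,\mathbb E_{Q_N}(\operatorname{tr}J_N)^2\approx0.\qquad∎$$

## 5. Proof of Theorem 2

### 5.1 Excluding cancellations: part (a)

Proposition 6 concerns a regularization of $|Z_N|^2$. To pass to $Z_N$ itself we use the following lemma, which is essentially due to Kane [Ka] and Kelley–Meka [KM].

**Lemma 10.** Let $P$ be a complex polynomial of degree at most $d\ge2$ in a standard Gaussian vector $g$. With probability at least $1-8/d$,
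$$\|\nabla^kP(g)\|\le(12d^5)^k|P(g)|\quad\text{for all }k.$$

*Proof.* Let $g_1,\dots,g_d$ be independent copies of $g$, and let $T(t)=P(g\cos t+g_1\sin t)$. Unless it vanishes identically, $e^{idt}T(t)$ is a polynomial in $e^{it}$ with at most $2d$ roots. When $e^{it}$ is at distance at least $d^{-3}$ from all of them, $|T'|\le3d^4|T|$. This excludes at most a fraction $2d^{-2}$ of the circle.

The law of $(T(t),T'(t))$ does not depend on $t$. So $|\nabla P(g)\cdot g_1|\le3d^4|P(g)|$ except with probability $2d^{-2}$. Iterating, except with probability $2/d$,
$$|\nabla^kP(g)[g_1,\dots,g_k]|\le(3d^4)^k|P(g)|\quad\text{for all }k\le d.$$
For $g$ outside a set of measure $8/d$, this event has conditional probability at least $\frac34$.

A linear map $\Lambda$ of Hilbert–Schmidt norm $1$ satisfies $\mathbb Ee^{-t\|\Lambda g_1\|^2}\le(1+2t)^{-1/2}$. Hence $\mathbb P(\|\Lambda g_1\|\le\eta)\le2\eta$. Applying this $k$ times with $\eta=1/(4d)$ gives
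$$|\nabla^kP(g)[g_1,\dots,g_k]|\ge(4d)^{-k}\|\nabla^kP(g)\|$$
with conditional probability at least $\frac12$. The two events intersect, which proves the lemma. ∎

The upper bound in (a) is Markov's inequality. For the lower bound, regard $f=Z_N(\beta)/\|Z_N(\beta)\|_2$ as an entire function of $g=(g_{ij})$. With $\zeta$ a standard complex Gaussian vector, set
$$\mathfrak m_f(g)^2=\mathbb E_\zeta|f(g+\sqrt s\,\zeta)|^2=\sum_k\frac{s^k}{k!}\|\nabla^kf(g)\|^2.$$

*Step 1: $\mathfrak m_f$ is large on a set that is not too small.* We have
$$\|Z_N\|_2^2\,\mathfrak m_f^2=\sum_{x,y}e^{\beta H_N(x)+\bar\beta H_N(y)}e^{s\theta(NR^2-1)/2}.$$
By the symmetry $y\to-y$, $\widetilde W$ is the same sum with kernel $\cosh(sNR)$. Each power of $R$ contributes a nonnegative amount. Since $(2k)!\ge2^k(k!)^2$, the Taylor coefficients of $\cosh(sNR)$ are at most those of $e^{sN}e^{sNR^2/2}$. Therefore $\mathfrak m_f^2\ge e^{-sN-1}W$ for large $N$.

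The event $\{W\ge\frac12\}$ has mass at least $\frac12$ under $W\,d\mathbb P$. By the entropy inequality and Proposition 6,
$$\tfrac12\log\frac1{\mathbb P(W\ge1/2)}\le sN+\log2.$$
Thus $\mathbb P(\mathfrak m_f\ge e^{-sN})\ge e^{-3sN}$.

*Step 2: truncation.* The $k$-th Wiener chaos component $f_k$ satisfies $\|f_k\|_2^2\le(\theta N/2)^k/k!$. Let $P=\sum_{k\le d}f_k$, with $d=\lceil CN\rceil$ and $C$ large. Then
$$\mathbb E\,\mathfrak m_{f-P}^2=\sum_{k>d}(1+s)^k\|f_k\|_2^2\le e^{-4N}.$$
So $|f-P|\le e^{-N}$ with high probability, and $\mathbb P(\mathfrak m_P\ge e^{-2sN})\ge e^{-4sN}$.

*Step 3: a typical point.* By Gaussian concentration, with probability $1-o(1)$ there is a real vector $v$ with $|v|\le5\sqrt{sN}$ and $\mathfrak m_P(g+v)\ge e^{-2sN}$. A symmetric $k$-tensor $T$ satisfies
$$\|T[(v+\sqrt s\,\zeta)^{\otimes k}]\|_{L^2(\zeta)}\le\|T\|(|v|+\sqrt{sk})^k.$$
Expanding $P$ around $g$ therefore gives
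$$e^{-2sN}\le\sum_{k\le d}\frac{(C\sqrt{sN})^k}{k!}\|\nabla^kP(g)\|.$$

Since $\mathbb E\|\nabla^kP\|^2\le d^k$, with probability $1-o(1)$ we have $\|\nabla^kP(g)\|\le d^{1+k/2}$ for all $k\le d$. For a large constant $C_1$, the terms with $k\ge C_1\sqrt s\,N$ then sum to at most $e^{-\sqrt sN}$. By Lemma 10, the remaining terms sum to at most $|P(g)|\,N^{O(\sqrt sN)}$.

Since $\sqrt s\log N\to0$, we conclude that $|f(g)|\ge e^{-o(N)}$ with high probability. This proves (a), and hence (b). ∎

### 5.2 Sharpness: part (c)

We show that the second moment is carried by disorder with an outlying eigenvalue. By symmetry assume $\sigma>0$.

Let $G$ be a GOE matrix with off-diagonal variance $1/N$. We may replace $H_N(x)$ by $\frac12x^TGx$, since the difference is a Gaussian of bounded variance that does not depend on $x$. For a complex symmetric matrix $S$, put
$$\Lambda_S=\exp\big(\tfrac N2\operatorname{tr}GS-\tfrac N4\operatorname{tr}S^2\big).$$
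For small $\eta>0$, the event $\mathcal A=\{\|G\|_{\rm op}\le2+\eta\}$ has probability tending to one. We have
$$\frac{\mathbb E[|Z_N|^2\mathbf 1_{\mathcal A}]}{\mathbb E|Z_N|^2}=\sum_{x,y}\mu_0(x,y)\,\mathbb E[\Lambda_S\mathbf 1_{\mathcal A}],\qquad S=\frac{\beta xx^T+\bar\beta yy^T}N,\tag{12}$$
where $\mu_0$ is the probability measure proportional to $e^{N\theta R^2/2}$. By Markov's inequality, it suffices to show that (12) is exponentially small.

The function $S\mapsto\mathbb E[\Lambda_S\mathbf 1_{\mathcal A}]$ is entire and orthogonally invariant. Its homogeneous Taylor terms are thus polynomials in the traces $\operatorname{tr}S^k$. So we may replace $S$ by $\operatorname{diag}(\mu_1,\mu_2,0,\dots,0)$, where $\mu_1,\mu_2$ are the roots of
$$\mu^2-2\sigma\mu+a=0,\qquad a=\theta(1-R^2).$$

*Real roots.* In this case $\mathbb E[\Lambda_S\mathbf 1_{\mathcal A}]=\mathbb P(G+S\in\mathcal A)\le1$. For $|R|$ near $r_\theta$, our hypothesis gives real roots with $\mu_1\ge1+c$ and $\mu_2\ge0$. A rank-one perturbation of size $\mu>1$ moves the top eigenvalue of $G$ to $\mu+1/\mu>2$ [FP]. By Gaussian concentration, $\mathbb P(G+S\in\mathcal A)\le e^{-cN}$ for these $R$, provided $\eta$ is small.

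*Nonreal roots.* Now $|\mu_1|^2=|\mu_2|^2=a$. Average $\Lambda_{OSO^T}$ over a Haar orthogonal matrix $O$ and apply Cauchy–Schwarz:
$$|\mathbb E[\Lambda_S\mathbf 1_{\mathcal A}]|^2\le\mathbb E_Oe^{\frac N2\operatorname{tr}(SO\bar SO^T)}\le\mathbb E_Oe^{\frac{aN}2\sum_{i,j\le2}O_{ij}^2}\le e^{2N\varphi(a)+o(N)}.$$
Here $\varphi(a)=\frac12(a-1-\log a)\mathbf 1_{a\ge1}$. The last step uses that the $2\times2$ corner $X$ of $O$ has density $N^{O(1)}\det(I-XX^T)^{(N-5)/2}$.

So in both cases $|\mathbb E[\Lambda_S\mathbf 1_{\mathcal A}]|\le e^{N\varphi(a)+o(N)}$. The weight of a value $R$ under $\mu_0$ is $e^{N(\chi(R)-\chi(r_\theta))+o(N)}$, where $\chi$ is even and $\chi'(R)=\theta R-\operatorname{artanh}R$.

Define $R_1>0$ by $\theta(1-R_1^2)=1$. Then $R_1<r_\theta$, because $\delta_\theta<1$. On $[0,R_1]$, the derivative of $\chi(R)+\varphi(\theta(1-R^2))$ is
$$\frac R{1-R^2}-\operatorname{artanh}R\ge0.$$
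On $[R_1,1]$ this function equals $\chi$. It is therefore strictly less than $\chi(r_\theta)$ except at $\pm r_\theta$. So the values of $R$ away from $\pm r_\theta$ also contribute an exponentially small amount to (12). ∎

## 6. Proof of Theorem 3

For real $\beta$ the formula is the theorem of Bovier and Kurkova [BK]. By Gaussian interpolation, the real free energy is Lipschitz in the supremum norm of $A$. So their result holds for every continuous $A$, and also for profiles converging uniformly to $A$. Assume from now on that $\tau\ne0$.

### 6.1 Preliminaries

Put $m(a)=\min(1,\sigma_a/(2|\sigma|))$ and
$$e(a)=\log2+\frac a2\operatorname{Re}\beta^2,\qquad h(a)=\frac{\log2}{2m(a)}+\sigma^2m(a)\,a.$$
The difference $e-h$ equals $\frac12(\log2-a|\beta|^2)$ if $2|\sigma|\le\sigma_a$. Otherwise it equals $\frac a2((\sigma_a-|\sigma|)^2-\tau^2)$.

Let $a_*=\log2/|\beta|^2$ if $|\sigma|\le|\tau|$, and $a_*=2\log2/(|\sigma|+|\tau|)^2$ otherwise. The formulas above show that:

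* if $a<a_*$, then $p_{\rm REM}=e>h$;
* if $a\ge a_*$, then $p_{\rm REM}=h$, and $h\ge e$ as long as $m(a)\ge\frac12$;
* $m(a_*)>\frac12$.

Set $a(1)=0$, and write $m_t,e_t,h_t$ for the values at $a(t)$. Define
$$\gamma_0=\inf\{t:m_t\ge\tfrac12\}\ \le\ \gamma=\inf\{t:a(t)<a_*\},\qquad\Psi(q)=\int_0^qh_t\,dt+\int_q^1e_t\,dt.$$
Then $\Psi$ is nondecreasing on $[\gamma_0,\gamma]$ and nonincreasing on $[\gamma,1]$, and $\Psi(\gamma)=p_A(\beta)$.

Call $t$ a *contact point* if $A(t)=\hat A(t)$. The functions $a(t)$ and $m_t$ are locally constant off the contact set. In particular, $\gamma_0$ and $\gamma$ are contact points.

Let $Z_{j,k}(\beta)$ be the partition function of a subtree running from depth $j$ to depth $k$, and let $c_k=\mathbb EZ_{k,N}(\beta)$. Take real $b$ and $0<\mu_{j+1}\le\dots\le\mu_k\le1$. Subadditivity of $x^\mu$ and monotonicity of $L^\mu$ norms give, by induction,
$$\log\|Z_{j,k}(b)\|_{\mu_{j+1}}\le\sum_{i=j+1}^k\Big(\frac{\log2}{\mu_i}+\frac{b^2\mu_iv_i}2\Big).\tag{13}$$

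Let $q$ be a contact point, $j=qN+O(1)$, and $k\ge j$ with $t=k/N\ge\gamma_0-O(1/N)$. We apply (13) with $b=2\sigma$ and $\mu_i=m_{\max(q,i/N)}$. Since $\hat A-A$ vanishes at $q$ and on the support of $dm$,
$$\int_q^tm\,dA=\int_q^tm\,d\hat A-m_t(\hat A-A)(t).$$
For $t\ge\gamma_0$ we have $\sigma^2m_t\ge\frac12\operatorname{Re}\beta^2$. So the last term compensates for replacing $A(t)$ by $\hat A(t)$ in $|c_k|$. Uniformly in $k$, we obtain
$$\frac1N\log\Big(|c_k|\,\|Z_{j,k}(2\sigma)\|_{\mu_{j+1}}^{1/2}\Big)\le\Psi(t)-\int_0^qh+o(1).\tag{14}$$

Let $\mathcal F_k$ be generated by the first $k$ levels, and let $M_k=\mathbb E[\mathcal Z_N\mid\mathcal F_k]=c_kZ_{0,k}(\beta)$. Since $\max_kv_k=o(N)$,
$$\mathbb E\big[|M_{k+1}-M_k|^2\mid\mathcal F_k\big]\le e^{o(N)}|c_k|^2Z_{0,k}(2\sigma).\tag{15}$$

### 6.2 Upper bound

Let $k_0=\lfloor\gamma_0N\rfloor$. By Jensen's inequality and Gaussian concentration, the right side of (13) also bounds $\log Z_{0,k}(b)$ up to $o(N)$, with high probability and simultaneously in $k$.

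So (14) with $q=0$, (15) and Chebyshev's inequality bound every increment $|M_{k+1}-M_k|$ with $k\ge k_0$ by $e^{N\Psi(\gamma)+o(N)}$.

Also $|M_{k_0}|\le|c_{k_0}|Z_{0,k_0}(\sigma)$. Applying (13) with $b=\sigma$ and $\mu_i=\min(1,2m_{i/N})$ bounds this by $e^{N\Psi(\gamma_0)+o(N)}$. Summing these bounds proves the upper bound.

### 6.3 Lower bound

**Claim.** If $q>0$ is a contact point with $q\ge\gamma$ and $a(q-)>0$, then $\frac1N\log|\mathcal Z_N|\ge\Psi(q)-o(1)$ in probability.

*A level with positive variance.* We have $A(q)-A(q-\frac1N)\ge a(q-)/N$. So some $k\in\{\lceil qN\rceil-1,\lceil qN\rceil\}$ has $v_k\ge c:=a(q-)/2$. From the weight of the edge entering each vertex $u$ at depth $k$, split off an independent centred Gaussian $\xi_u$ of variance $c$. Then
$$\mathcal Z_N=\sum_{|u|=k}e^{\beta H'(u)}e^{\beta\xi_u}Y_u,\qquad H'(u)=H(u)-\xi_u,$$
where the $Y_u$ are independent copies of $Z_{k,N}(\beta)$.

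*The subtrees.* Put $\kappa=2m_q\in(1,2]$. Apply (14) and (15) to the martingale of a subtree, and use that $\Psi$ is nonincreasing on $[q,1]$. This gives $\|Y_u\|_\kappa\le e^{o(N)}|c_k|$. Since $\mathbb E|Y_u|\ge|c_k|$, Hölder's inequality yields
$$\mathbb P(|Y_u|\ge|c_k|/2)\ge e^{-o(N)}.\tag{16}$$

*Many large coefficients.* Since $q$ is a contact point, the real case gives $\frac1N\log Z_{0,k}(2\sigma)\to2\int_0^qh$. Fix a small $\eta>0$ and let $k'=k-\lceil\eta N\rceil$. By the conditional Markov inequality, with high probability $Z_{0,k'}(2\sigma)\ge e^{-\varepsilon(\eta)N}Z_{0,k}(2\sigma)$, where $\varepsilon(\eta)\to0$ as $\eta\to0$.

Sort the vertices at depth $k'$ into $O(N)$ classes according to $\lfloor\sigma H\rfloor$, and take the class that contributes most to $Z_{0,k'}(2\sigma)$. With high probability, for at least half of its descendants $u$ at depth $k$, $\sigma H'(u)$ is at least the ancestor's value minus $N^{3/4}$.

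We obtain a set $S$ of vertices at depth $k$ and a number $l$, independent of all $(\xi_u,Y_u)$, such that
$$\sigma H'\ge l\ \text{ on }S,\qquad|S|\ge2^{\eta N-1},\qquad|S|^{1/2}e^l\ge\exp\Big(N\int_0^qh-\varepsilon(\eta)N-o(N)\Big).$$

*Anticoncentration.* Let $\mathcal Q(X;d)=\sup_x\mathbb P(x\le X\le x+d)$. The Kolmogorov–Rogozin inequality [Pe] states that for independent real $X_u$ and $0<d_0\le d_1$,
$$\mathcal Q\Big(\sum X_u;d_1\Big)\le C\,\frac{d_1}{d_0}\Big(\sum\big(1-\mathcal Q(X_u;d_0)\big)\Big)^{-1/2}.$$
Since $\tau\ne0$, the variable $\operatorname{Re}(we^{\beta\xi_u})$ is nondegenerate for every $|w|=1$. By compactness there is $c'>0$ with $\mathcal Q(\operatorname{Re}(we^{\beta\xi_u});c')\le1-c'$ for all such $w$.

Condition on $H'$, $S$ and $l$. Take
$$X_u=\operatorname{Re}(e^{\beta H(u)}Y_u),\qquad d_0=c'e^l|c_k|/2,\qquad d_1=d_0|S|^{1/2}2^{-\eta N/4}.$$
By (16), $1-\mathcal Q(X_u;d_0)\ge e^{-o(N)}$ for $u\in S$. Hence
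$$\mathbb P(|\mathcal Z_N|\le d_1/2)\le2^{-\eta N/4}e^{o(N)}\to0.$$
Since $\frac1N\log|c_k|\to\int_q^1e$, letting $\eta\to0$ proves the Claim.

If $\gamma>0$, apply the Claim with $q=\gamma$; here $a(\gamma-)\ge a_*$. If $\gamma=0$ and contact points accumulate at $0$, let $q\downarrow0$ along them. These two cases already cover every concave $A$.

*The remaining case.* Here $\hat A$ is linear near $0$, with slope $a(0)<a_*$. Thus $V_k:=v_1+\dots+v_k\le a(0)k$, and $\kappa:=2m_0\in(1,2]$.

The von Bahr–Esseen inequality states that $\mathbb E|\sum X_i|^\kappa\le C\sum\mathbb E|X_i|^\kappa$ for independent centred $X_i$. Applied conditionally on $\mathcal F_{k-1}$, it gives
$$\frac{\|M_k-M_{k-1}\|_\kappa}{|M_0|}\le C\,2^{k(1/\kappa-1)}e^{V_k(\kappa\sigma^2-\operatorname{Re}\beta^2)/2}\le Ce^{-k(e_0-h_0)},\tag{17}$$
where $e_0>h_0$. Fix $K$ and write
$$\frac{\mathcal Z_N}{M_0}=2^{-K}\sum_{|u|=K}y_u\,e^{\beta H(u)-\beta^2V_K/2},$$
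where the $y_u$ are the subtree partition functions normalized to have mean one.

The bound (17) remains valid when $v_1,\dots,v_K$ are replaced by $0$. So $\bar y=2^{-K}\sum y_u$ satisfies $\mathbb E|\bar y-1|\le Ce^{-cK}$. By independence, each $y_u$ is bounded in $L^1$ as $N\to\infty$.

Pass to a subsequence along which $v_1,\dots,v_K$ and the law of $(y_u)$ converge. Given the $y_u$, the limit of $\mathcal Z_N/M_0$ is a real-analytic function of finitely many standard Gaussians, with mean $\bar y$. It is therefore almost surely nonzero when $\bar y\ne0$.

So any limit law of $\mathcal Z_N/M_0$ has mass at most $Ce^{-cK}$ at zero, for every $K$. Hence $M_0/\mathcal Z_N$ is tight. Since $\frac1N\log|M_0|=\Psi(0)=p_A(\beta)$, the proof is complete. ∎
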